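\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}_2}
\def\cro{\mathop{\rm cr}\nolimits}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\begin{document}
\title{Hanani-Tutte for Clustered Planarity\thanks{Proofs not given in the main text appear in the appendices.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given disjoint circles in the plane, a drawing of a graph is {\em clustered} if every vertex lies in a prescribed region and no edge crosses a circle twice. Radial planarity, for which the strong Hanani-Tutte theorem is known, is a special case of clustered planarity with concentric circles. For three circles side by side the theorem is known to fail.

We show that the strong Hanani-Tutte theorem holds whenever no region is bounded by three circles that are each crossed by at least six edges. Neither number can be increased. For arbitrary circles we determine exactly when it fails: a clustered embedding exists if and only if there is a clustered drawing in which independent edges cross evenly, and the parity conditions do not force a violation of transitivity among the edges crossing one circle. This characterization extends to atomic embeddability. It gives a test for clustered planarity that consists of Gaussian elimination and a search for directed cycles.
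\end{abstract}

\section{Introduction}

The strong Hanani-Tutte theorem for radial planarity, due to Fulek, Pelsmajer and Schaefer~\cite{FPS16}, turns a radial drawing in which independent edges cross evenly into a radial embedding. In this paper we replace the concentric circles of a radial drawing by an arbitrary family of disjoint circles and determine what remains of the theorem.

Fix finitely many disjoint simple closed curves in the plane, called {\em circles}. They cut the plane into {\em regions}. In a {\em clustered graph} every vertex is assigned a region. A {\em clustered drawing} places each vertex in its region, and lets each edge cross each circle at most once; so the set of edges crossing a circle does not depend on the drawing. A clustered drawing without edge crossings is a {\em clustered embedding}~\cite{FCE95}. A drawing is {\em independently even} if any two edges without a common endpoint cross an even number of times. Our first result is the following.

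\begin{theorem}\label{thm:six}
Suppose that no region of a clustered graph has three boundary circles that are each crossed by six or more edges. If the graph has an independently even clustered drawing, then it has a clustered embedding.
\end{theorem}

The hypothesis holds for nested circles, and this implies the radial theorem (Corollary~\ref{cor:radial}). It also holds for every arrangement of circles if no circle is crossed by more than five edges. It is sharp: a $9$-cycle that visits three clusters in turn crosses each circle six times, and is a counterexample~\cite{FKMP15}.

Our second result has no hypothesis on the circles. Consider an independently even clustered drawing and an oriented circle $c$. For two edges $e,f$ crossing $c$, let $\cro_c(e,f)$ be the parity of the number of their crossings on a side of $c$ that contains no common endpoint of $e$ and $f$. (If both sides qualify, they give the same parity.) For three edges crossing $c$, let
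\[
\sigma_c(e,f,g)=\varepsilon+\cro_c(e,f)+\cro_c(f,g)+\cro_c(e,g) \pmod 2,
\]
where $\varepsilon=0$ if $e,f,g$ meet $c$ in this cyclic order, and $\varepsilon=1$ otherwise. Thus $\sigma_c$ is the orientation of the triple, corrected for crossings. A {\em carousel} of {\em length} $p\ge3$ is a sequence $(a;b_1,\dots,b_p)$ of distinct edges crossing one circle $c$ such that
\[
\sigma_c(a,b_1,b_2)=\sigma_c(a,b_2,b_3)=\dots=\sigma_c(a,b_p,b_1)
\]
holds in {\em every} independently even clustered drawing. In an embedding these equations are absurd. Cutting $c$ at $a$ orders the $b_i$ linearly, and the equations say that $b_1<\dots<b_p<b_1$ or the reverse. We show that there is no other obstruction.

\begin{theorem}\label{thm:carousel}
A clustered graph has a clustered embedding if and only if it has an independently even clustered drawing and has no carousel.
\end{theorem}

It is enough to exclude carousels of odd prime length, but no bound on the length suffices (Proposition~\ref{prop:sharp}). Since a carousel involves only one circle, the circles can be dealt with one at a time: if for each circle $c$ some independently even clustered drawing has $\cro_c\equiv0$, then a clustered embedding exists. Theorem~\ref{thm:carousel} is also algorithmic, because carousels can be read off from the solution space of a linear system over $\Z$ (Section~\ref{sec:alg}). This repairs the algebraic tests of~\cite{FKMP15,GMS14}, which accept some graphs that have no clustered embedding.

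Fulek, Kyn\v{c}l, Malinovi\'c and P\'alv\"olgyi~\cite{FKMP15} proved the strong Hanani-Tutte theorem for two clusters and for connected clusters. The case of nested clusters was raised in~\cite{FPS16}. The closest earlier result is due to Fulek and Kyn\v{c}l~\cite{FK18}. They treat disjoint clusters joined by prescribed embedded strips, and show that the only additional obstruction is a winding cycle, of the kind found in~\cite{RS98}, in an iterated derivative of the instance. They also explain how their theorem carries over to annular clusters on a cylinder or torus, so the nested case of Theorem~\ref{thm:six} is theirs. We know of no earlier Hanani-Tutte characterization for arbitrary cluster hierarchies. Rotation-preserving versions of the radial theorem are the subject of~\cite{B24}, and the relation between even crossings and transitivity in level planarity is studied in~\cite{BRS22}. That five outgoing edges per cluster make clustered planarity tractable was shown by Bl\"asius and Rutter~\cite{BR16}.

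Clustered planarity was shown to be decidable in polynomial time by Fulek and T\'oth~\cite{FT22}, who used an idea of Carmesin~\cite{C17}. Bl\"asius, Fink and Rutter~\cite{BFR23} gave a quadratic algorithm through {\em synchronized planarity}. We prove our theorems by reducing a minimal counterexample, and our three reductions are versions of the operations in these papers. The new point is that the operations can be applied to drawings modulo $2$, in such a way that an obstruction met at the end can be traced back to a single circle of the input. Theorem~\ref{thm:six} needs in addition an invariant which keeps that obstruction from arising. The base case is the unified Hanani-Tutte theorem~\cite{FKP17}. Both theorems follow from the stronger Theorem~\ref{thm:main}, which preserves rotations and allows surfaces of higher genus. For general background see~\cite{S13}.

\section{Terminology}\label{sec:term}

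Clustered graphs are simple; this loses nothing, since parallel edges can be embedded side by side. The auxiliary graphs in our proofs may have parallel edges, but have no loops. We write $E_v$ for the set of edges at $v$, and $C_v=C\cap E_v$ for a set of edges $C$. A {\em cut vertex} is a vertex whose edges lie in more than one block. Drawings are in general position, and the {\em rotation} at $v$ is the clockwise cyclic order of $E_v$. A vertex is {\em even} if its edges cross each other evenly. Crossing numbers and values of bilinear forms are taken modulo $2$.

We work in a more general setting than in the introduction. Let $\Sigma$ be a closed oriented surface with finitely many disjoint circles. We assume that each region is a sphere with holes, and that each circle borders two different regions. The {\em region graph} has the regions as nodes and the circles as edges. A {\em clustered graph on $\Sigma$} assigns to each vertex a region, and to each edge a {\em route}, which is a path in the region graph between the regions of its endpoints. We require that any two routes are disjoint or intersect in a path. In a clustered drawing an edge crosses the circles of its route once each, and no other circle.

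If $\Sigma$ is the sphere, then the region graph is a tree, the routes are unique, and we recover the definitions of the introduction. If the region graph is simple and every route has length at most one, we obtain {\em atomic embeddability}~\cite{FT22}; subdivision puts every instance of that problem into this form.

For edges $e,f$ crossing $c$, the circle $c$ cuts the intersection of their routes into two paths. At least one of these has no region containing a common endpoint of $e$ and $f$. We let $\cro_c(e,f)$ count the crossings of $e$ and $f$ in the regions of such a path, and define $\sigma_c$ as before.

\section{Unified Hanani-Tutte for Plane Drawings}\label{sec:plane}

Our starting point is the following common generalization of the weak and the strong Hanani-Tutte theorem.

\begin{theorem}[Fulek, Kyn\v{c}l, P\'alv\"olgyi~\mbox{\cite[Theorem 1]{FKP17}}]\label{thm:unified}
If a simple graph has an independently even drawing in the plane, then it has a plane embedding in which every even vertex of the drawing keeps its rotation.
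\end{theorem}

We need to record what a drawing says about the vertices that are not even.

\subsection{Working with $\Z$-Rotations}

We regard subsets of a finite set $X$ as vectors over $\Z$. A {\em $\Z$-rotation} on $X$ is a bilinear form $\beta$ on the space of even subsets of $X$ such that $\beta(A,A)=|A|/2$. (These are the switching classes of tournaments~\cite{BC00} in different notation.) Expanding $\beta(A+B,A+B)$ gives
\begin{equation}\label{eq:skew}
\beta(A,B)+\beta(B,A)=|A\cap B|.
\end{equation}
The {\em reverse} $\overline\beta$ is the transpose of $\beta$. A $\Z$-rotation can be restricted to any subset of $X$. For distinct $a,b,b'\in X$ let $\beta(a,b,b')=\beta(\{a,b\},\{a,b'\})$. By~\eqref{eq:skew}, exchanging $b$ and $b'$ changes this value. Disjoint sets $Y,Y'\subseteq X$ are {\em orthogonal} if $\beta(A,B)=0$ for all even $A\subseteq Y$ and $B\subseteq Y'$; by~\eqref{eq:skew} this relation is symmetric.

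A cyclic order of $X$ defines a $\Z$-rotation: cut it into a linear order, and let $\beta(A,B)$ count the pairs $(a,b)\in A\times B$ with $a<b$. Moving the first element to the end does not change the parity, so the cut is irrelevant. Here $\beta(a,b,b')=0$ exactly if $a,b,b'$ occur in this cyclic order. We identify the cyclic order with its form, and call such a form {\em genuine}. Reversing the order reverses the form, and two sets are orthogonal exactly if they do not interleave. Two $\Z$-rotations differ by an alternating form. Hence there is just one if $|X|\le2$ and there are two if $|X|=3$, so in these cases all $\Z$-rotations are genuine.

A {\em $\Z$-embedding} of a graph is a choice of a $\Z$-rotation $\beta_v$ on $E_v$, for every vertex $v$, such that
\begin{equation}\label{eq:planar}
\sum_v\beta_v(C_v,D_v)=|C\cap D|\qquad\text{for all $C,D$ in the cycle space.}
\end{equation}
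For genuine rotations this says that the intersection form of the associated surface vanishes; compare~\cite{CN00,CG24}. To relate it to drawings, we view crossing parities as an alternating form on the space of all edge sets.

\begin{lemma}\label{lem:parities}
Let $\rho$ be a system of genuine rotations, and let $\kappa$ be an alternating form on the edge sets of a graph. There is a drawing on the sphere with rotations $\rho$ in which any two edges $e\ne f$ cross with parity $\kappa(e,f)$ if and only if
\[
\sum_v\rho_v(C_v,D_v)+\kappa(C,D)=|C\cap D|\qquad\text{for all $C,D$ in the cycle space.}
\]
\end{lemma}

In particular, the rotations of a plane embedding form a $\Z$-embedding. Theorem~\ref{thm:unified} gives a converse.

\begin{lemma}\label{lem:base}
A graph with a $\Z$-embedding $\beta$ has a plane embedding whose rotation at $v$ is $\beta_v$ whenever $\beta_v$ is genuine.
\end{lemma}

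\begin{proof}
Subdividing an edge changes both sides of~\eqref{eq:planar} equally, so we may assume that the graph is simple. Choose genuine rotations $\rho_v$, with $\rho_v=\beta_v$ where possible. Extend $\beta_v+\rho_v$ to an alternating form $\alpha_v$ on all subsets of $E_v$, taking $\alpha_v=0$ if $\beta_v$ is genuine. Lemma~\ref{lem:parities} applies to $\kappa(C,D)=\sum_v\alpha_v(C_v,D_v)$. The resulting drawing is independently even, and $v$ is even if $\beta_v$ is genuine. Now use Theorem~\ref{thm:unified}.
\qed\end{proof}

\begin{observation}\label{obs:paths}
Let $\beta$ be a $\Z$-embedding.
(a) If two cycles $C,D$ have only the vertex $v$ in common, then $\beta_v(C_v,D_v)=0$.
(b) Given internally disjoint paths from $u$ to $w$, the restrictions of $\beta_u$ and $\beta_w$ to these paths are reverse to each other.
\end{observation}

Both parts are instances of~\eqref{eq:planar}. In (b), let $C$ and $D$ be unions of evenly many of the paths. A path contained in both has one more edge than inner vertices, and each inner vertex contributes $1$. So $\beta_u(C_u,D_u)+\beta_w(C_w,D_w)$ is the number of shared paths, and the claim follows from~\eqref{eq:skew}.

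To {\em stretch} $v$ along a partition $E_v=Y\cup Y'$ is to replace $v$ by two adjacent vertices $v_1$ and $v_2$, which receive the edges of $Y$ and $Y'$, respectively.

\begin{lemma}\label{lem:stretch}
Let $\beta$ be a $\Z$-embedding in which $Y$ and $Y'$ are orthogonal at $v$, and let $y\in Y$, $y'\in Y'$. Stretch $v$. Give $v_1$ the restriction of $\beta_v$ to $Y\cup\{y'\}$ and $v_2$ the restriction to $Y'\cup\{y\}$, with the new edge in the role of $y'$ and $y$, respectively. The result is a $\Z$-embedding.
\end{lemma}

\begin{proof}
Let $Z=\{y,y'\}$. For $C,D$ in the cycle space write $C_v=A+A'+\varepsilon Z$ and $D_v=B+B'+\eta Z$, where $A,B\subseteq Y$ and $A',B'\subseteq Y'$ are even. After stretching, $C$ contains the new edge exactly if $\varepsilon=1$, and $D$ does exactly if $\eta=1$. By orthogonality and $\beta_v(Z,Z)=1$, the contribution of $v_1$ and $v_2$ is
\[
\beta_v(A+\varepsilon Z,B+\eta Z)+\beta_v(A'+\varepsilon Z,B'+\eta Z)=\beta_v(C_v,D_v)+\varepsilon\eta .
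\]
So both sides of~\eqref{eq:planar} change by $\varepsilon\eta$.
\qed\end{proof}

\section{Strong Hanani-Tutte for Clustered Drawings}\label{sec:strong}

Let $G$ be a clustered graph on $\Sigma$, and let $W$ be a set of vertices with prescribed rotations. Call a clustered drawing {\em admissible} if it is independently even, and every vertex of $W$ is even and has its prescribed rotation. From now on, the equations of a carousel are required to hold in every admissible drawing.

\begin{theorem}\label{thm:main}
Suppose that $G$ has an admissible drawing. Then $G$ has an admissible embedding in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ has no carousel of odd prime length;
\item[(ii)] $\Sigma$ is the sphere, and no region has three boundary circles that are each crossed by six or more edges.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:six} and~\ref{thm:carousel} follow with $W=\emptyset$. If $W$ is the set of even vertices of a given drawing, then (ii) yields an embedding that keeps their rotations. For concentric circles we recover the radial theorem.

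\begin{corollary}[\mbox{\cite[Theorem 1]{FPS16}}]\label{cor:radial}
Every leveled graph that admits an independently even radial drawing is radial planar.
\end{corollary}

The winding cycles of~\cite{FKMP15} show the limits of Theorem~\ref{thm:main}. Take three circles $c_0,c_1,c_2$ in the plane with disjoint interiors. Let $G_p$ be the cycle $z_0z_1\dots z_{3p-1}$, with $z_j$ inside $c_{j\bmod3}$ and with $W=\emptyset$. Each circle is crossed by $2p$ edges.

\begin{proposition}\label{prop:sharp}
For odd $p\ge3$, the graph $G_p$ has an independently even clustered drawing but no clustered embedding. If $p\ge5$ is prime, then all its carousels have length $p$.
\end{proposition}

The first sentence is from~\cite{FKMP15}. A copy of $G_3$ can be placed around any region with three boundary circles, so (ii) is sharp for every arrangement of circles.

\subsection{Working with Independently Even Clustered Drawings}\label{sec:sync}

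Adapting~\cite{BFR23}, we define a {\em synchronized graph} $I$ to be a graph with pipes and pinned vertices. A {\em pipe} is a pair $\{u,v\}$ of distinct vertices together with a bijection between $E_u$ and $E_v$, which we use to identify the two sets. Its {\em degree} is $|E_u|$. A {\em pinned} vertex has a prescribed genuine rotation. No vertex is in two pipes, and no piped vertex is pinned. A pipe and its two vertices are {\em large} if the degree is at least $4$, and {\em heavy} if it is at least $6$.

A {\em solution} of $I$ is a $\Z$-embedding $\beta$ that has $\beta_v=\overline{\beta_u}$ for every pipe $\{u,v\}$ and has the prescribed rotation at every pinned vertex. A {\em realization} is a solution in which every $\beta_v$ is genuine. By Lemmas~\ref{lem:parities} and~\ref{lem:base}, realizations are the rotation systems of the plane embeddings that respect the pipes and pins. A {\em carousel} of $I$ is a sequence $(a;b_1,\dots,b_p)$ of distinct edges at a piped vertex $u$ such that, in every solution, $\beta_u(a,b_i,b_{i+1})$ does not depend on $i\in\mathbb{Z}_p$.

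The {\em local graph} of a region $R$ has the vertices of $G$ assigned to $R$, and a {\em virtual} vertex for each boundary circle of $R$. Each edge whose route visits $R$ contributes an edge, which joins the vertices or circles at which its piece in $R$ ends. Let $I(G)$ be the disjoint union of the local graphs, in which the two virtual vertices of each circle form a pipe and the vertices of $W$ are pinned.

\begin{lemma}\label{lem:translate}
Every admissible drawing of $G$ determines a solution $\beta$ of $I(G)$ such that, for each circle $c$, the function $\sigma_c$ agrees on triples with $\beta_u$ for a fixed virtual vertex $u$ of $c$. Every solution arises in this way. If $I(G)$ has a realization, then $G$ has an admissible embedding.
\end{lemma}

So $G$ and $I(G)$ have the same carousels, and we can work with synchronized graphs. We call $I'$ a {\em reduct} of $I$ if the following hold.
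\begin{enumerate}
\item[(R1)] If $I'$ has a realization, then so does $I$.
\item[(R2)] Every solution $\beta$ of $I$ yields a solution $\beta'$ of $I'$. For each piped vertex $u'$ of $I'$ there are a piped vertex $u$ of $I$ and an injection $E_{u'}\to E_u$, both independent of $\beta$, under which $\beta'_{u'}$ is the restriction of $\beta_u$.
\end{enumerate}
A reduct of a reduct is a reduct. Applying (R2) to all solutions of $I$ gives the following.

\begin{observation}\label{obs:pull}
If a reduct of $I$ has a carousel, then $I$ has a carousel of the same length.
\end{observation}

Suppose that a pinned vertex has degree at least $4$. Two consecutive edges in its rotation are orthogonal to the remaining edges, so we can stretch it as in Lemma~\ref{lem:stretch} and pin the two new vertices. This gives a reduct; for (R1), contract the new edge. After repeating this step, {\em all pinned vertices have degree at most $3$}. We assume this from now on; our reductions preserve it.

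\subsection{Pipes of a Minimal Counterexample}\label{sec:pipes}

We say that $I'$ is {\em smaller} than $I$ if it has fewer pipes of degree $d$, for the largest $d$ at which these numbers differ. This relation is well founded. Throughout this section, $I$ has a solution, so its graph is planar by Lemma~\ref{lem:base}. We fix a large pipe $\{u,v\}$ and write $X=E_u=E_v$. The three reductions below correspond to {\tt PropagatePQ}, {\tt EncapsulateAndJoin} and {\tt SimplifyMatching} in~\cite{BFR23}.

Suppose first that $u$ is not a cut vertex. Take the component of $u$, and split $u$ into leaves, one for each edge of $X$. The resulting graph $L$ is connected, and we identify the new leaves with $X$. The next lemma describes a version of the PQ-tree of $u$.

\begin{lemma}\label{lem:tree}
There is a tree $T$ with leaf set $X$ and without nodes of degree $2$ that has the following properties.
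\begin{enumerate}
\item[(a)] For each edge of $T$, the two sets of leaves that it separates lie in disjoint connected subgraphs of $L$.
\item[(b)] To the nodes $q$ of degree at least $4$ one can assign distinct vertices $w(q)\notin X$ of $L$, such that two elements of $X$ lie in the same component of $L-w(q)$ if and only if they lie in the same component of $T-q$.
\end{enumerate}
\end{lemma}

To {\em unfold} the pipe, replace each of $u$ and $v$ by a copy of $T-X$, attaching each edge $x\in X$ to the neighbor of the leaf $x$. The pipe $\{u,v\}$ is replaced by pipes between the two copies of each inner node of $T$.

\begin{lemma}\label{lem:unfold}
Unfolding gives a reduct, which is smaller unless $T$ is a star.
\end{lemma}

\begin{proof}
For (R1), contract both copies of $T-X$ in a plane embedding. Corresponding nodes have reverse rotations, so $u$ and $v$ get reverse rotations.

For (R2), let an inner edge of $T$ divide $X$ into $Y$ and $Y'$. By Lemma~\ref{lem:tree}(a), any two edges of $Y$ and any two edges of $Y'$ extend to two cycles that share only $u$. By Observation~\ref{obs:paths}(a), the sets $Y$ and $Y'$ are orthogonal at $u$ in every solution, and hence also at $v$. Create the inner edges of $T$ one at a time by Lemma~\ref{lem:stretch}, making the same choices at $u$ and at $v$. At every stage, each new vertex carries the restriction of $\beta_u$ or $\beta_v$ to a set that has one leaf from each of its branches. So the orthogonality needed for the next step persists, and corresponding vertices carry reverse forms.

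If $T$ is not a star, then all its nodes have degree less than $|X|$.
\qed\end{proof}

Next, suppose that $u$ and $v$ are both cut vertices. Let $X_1,\dots,X_k$ and $Y_1,\dots,Y_\ell$ be the partitions of $X$ by the blocks at $u$ and at $v$. To {\em join} the pipe, split $u$ into vertices $u_i$ with edge sets $X_i$, and split $v$ into vertices $v_j$ with edge sets $Y_j$. Then add a disjoint bipartite graph $K$ with vertices $u_i'$ and $v_j'$ and with edge set $X$, in which $x\in X_i\cap Y_j$ joins $u_i'$ to $v_j'$. The pipe $\{u,v\}$ is replaced by the pipes $\{u_i,u_i'\}$ and $\{v_j,v_j'\}$.

\begin{lemma}\label{lem:join}
Joining gives a smaller reduct.
\end{lemma}

\begin{proof}
The new pipes have degree less than $|X|$, since $k,\ell\ge2$. Splitting $u$ and $v$ does not change the cycle space, and every element of the cycle space meets each $X_i$ and each $Y_j$ evenly. Suppose that the $X_i$ are pairwise orthogonal for a form $\beta_u$. Then, for all $C,D\subseteq X$ that meet each $X_i$ evenly,
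\begin{equation}\label{eq:sum}
\beta_u(C,D)=\sum_i\beta_u(C\cap X_i,D\cap X_i).
\end{equation}
The same holds for $v$ and the $Y_j$.

For (R2), let $\beta$ be a solution. By Observation~\ref{obs:paths}(a), the $X_i$ are pairwise orthogonal at $u$, and the $Y_j$ at $v$. Give $u_i$ and $v_j$ the restrictions of $\beta_u$ and $\beta_v$, and give $u_i'$ and $v_j'$ the reverse forms. By~\eqref{eq:sum}, the split graph satisfies~\eqref{eq:planar}. For $C,D$ in the cycle space of $K$, the left side of~\eqref{eq:planar} is, again by~\eqref{eq:sum},
\[
\overline{\beta_u}(C,D)+\overline{\beta_v}(C,D)=\beta_u(D,C)+\beta_u(C,D)=|C\cap D|.
\]

For (R1), take a realization of the new instance and embed $K$ on the sphere accordingly. Every plane bipartite graph admits a simple closed curve that crosses each edge exactly once and separates the two vertex classes~\cite[Section 3]{FKMP15},~\cite[Section 2]{BFR23}. Contract the side containing the $v_j'$ to a point, and let $\rho$ be the rotation of $X$ at this point. Observation~\ref{obs:paths}, applied to the resulting plane graph, shows that the $X_i$ are pairwise orthogonal for $\rho$. It also shows that the restriction of $\rho$ to $X_i$ is the reverse of the rotation at $u_i'$, and thus equals the rotation at $u_i$. Contracting the other side gives the corresponding statements for $\overline\rho$ and the $Y_j$. Give $u$ the rotation $\rho$ and $v$ the rotation $\overline\rho$, and keep all other rotations. By~\eqref{eq:sum} this is a realization of $I$.
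\qed\end{proof}

It remains to deal with stars. We call $u$ a {\em pole} with {\em twin} $w$ if $u$ is not a cut vertex, and $w\notin X$ is a vertex of $L$ such that the elements of $X$ lie in distinct components of $L-w$. If $T$ is a star, then $u$ is a pole by Lemma~\ref{lem:tree}(b). A pole is joined to its twin by $|X|$ internally disjoint paths. So $\deg w\ge\deg u\ge4$, and $w$ is not pinned.

\begin{lemma}\label{lem:pole}
Let $u$ be a pole with twin $w$.
\begin{enumerate}
\item[(a)] If $w$ is not piped, then deleting the pipe $\{u,v\}$ gives a reduct.
\item[(b)] If $w\ne v$ lies in a pipe $\{w,w'\}$ and $\deg w=\deg u$, then replacing the two pipes by a suitable pipe $\{v,w'\}$ gives a reduct.
\item[(c)] If $w=v$, then deleting the pipe gives a reduct, or $I$ has a carousel of odd prime length.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a plane embedding can be changed so that $u$ gets any desired rotation, while the rotations at all vertices other than $u$ and $w$ stay the same. For $x\in X$, let $L_x$ consist of the component of $L-w$ containing $x$, together with $w$ and the edges between them. Regarded as subgraphs of the original graph, the $L_x$ meet each other only in $u$ and $w$, and they meet the rest of the graph only in $w$. Each $L_x$ has $u$ and $w$ on a common face, since another $L_{x'}$ contains a path between them. So $L_x$ can be redrawn, with the same rotations, in a thin lens with tips $u$ and $w$. Arrange the lenses in the desired order, and put the rest of the graph into a gap at $w$.

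This proves (R1) in (a), and (R2) is trivial there. If $\deg w=\deg u$, then each $L_x$ has exactly one edge at $w$, which defines a bijection $\varphi\colon X\to E_w$. By Observation~\ref{obs:paths}(b), every $\Z$-embedding has $\beta_w=\overline{\beta_u}$ under $\varphi$.

In (b), compose $\varphi$ with the bijections of the two pipes. Every solution has $\beta_{w'}=\overline{\beta_w}=\beta_u=\overline{\beta_v}$, which gives (R2). For (R1), give $u$ the reverse of the rotation at $v$. Then $w$ gets the reverse of the rotation at $w'$.

In (c), both $\varphi$ and the bijection of the pipe carry $\beta_u$ to $\overline{\beta_v}$. They differ by a permutation $\pi$ of $X$, which therefore preserves $\beta_u$ in every solution. Suppose that all cycles of $\pi$ have the same length $m$, and let $x_1,\dots,x_r$ contain one element of each. The cyclic order
\[
x_1,\dots,x_r,\ \pi x_1,\dots,\pi x_r,\ \dots,\ \pi^{m-1}x_1,\dots,\pi^{m-1}x_r
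\]
is invariant under $\pi$. Giving $u$ this rotation satisfies the pipe, so deleting the pipe gives a reduct.

Otherwise, let $m$ be the length of a shortest cycle of $\pi$. Then $\pi^m$ has a fixed point $a$ and is not the identity. Some power of $\pi^m$ has prime order $p$; let $(b_1\dots b_p)$ be one of its nontrivial cycles. In every solution, $\beta_u(a,b_i,b_{i+1})$ does not depend on $i$. Since a solution exists, $p=2$ would contradict~\eqref{eq:skew}. So we have a carousel of odd prime length.
\qed\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

By Lemma~\ref{lem:translate}, it suffices to show that a synchronized graph with a solution and without carousels of odd prime length has a realization. Let $I$ be a minimal counterexample. By (R1), (R2) and Observation~\ref{obs:pull}, every reduct of $I$ is a counterexample, so $I$ has no smaller reduct.

If there is no large pipe, then a solution is genuine at all piped and pinned vertices, and Lemma~\ref{lem:base} gives a realization. So let $\{u,v\}$ be a pipe of maximum degree, which is large. By Lemma~\ref{lem:join} we may assume that $u$ is not a cut vertex. By Lemma~\ref{lem:unfold}, $u$ is a pole. If its twin $w$ is piped, then $\deg w=\deg u$ by maximality. Hence one of the three cases of Lemma~\ref{lem:pole} applies, and each gives a contradiction.\qed

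\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Carousels enter the preceding proof only in Lemma~\ref{lem:pole}(c). We show that under hypothesis (ii) this case can be avoided.

Call two vertices {\em equivalent} if they are equal or joined by four edge-disjoint paths. By Menger's theorem this is an equivalence relation. A large pole and its twin lie in the same class. Let $F(I)$ be the multigraph whose nodes are the classes and whose edges are the large pipes. We call $I$ {\em tame} if $F(I)$ is a forest (in particular, it has no loops or parallel edges) and each class contains at most two heavy vertices.

We use two simple facts. First, stretching or splitting a vertex can only refine the classes: equivalent new vertices come from equivalent old ones. Second, splitting nodes of a forest gives a forest. So to show that $F(I)$ is a forest, it suffices to partition the vertices into unions of classes on which the large pipes form a forest. In $I(G)$, the local graphs are such a partition, since the region graph is a tree. Hence $I(G)$ is tame under hypothesis (ii), and it stays tame when the pinned vertices are stretched.

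Unfolding can destroy tameness, since it creates parallel pipes. We therefore combine it with Lemma~\ref{lem:pole}(a). Let $F(I)$ be a forest, and let $\{u,v\}$ be a large pipe in which $u$ is not a cut vertex. Let $Q$ and $Q'$ be the classes of $u$ and $v$; they are distinct. For each node $q$ of $T$ of degree at least $4$, there are four internally disjoint paths from $u$ to $w(q)$. So $w(q)\in Q$, and $w(q)\ne v$. After unfolding, the copy of $q$ on the side of $u$, which we again call $q$, is a pole with twin $w(q)$ by Lemma~\ref{lem:tree}(b). To {\em prune at $u$} is to unfold and then delete the pipe of each such $q$ whose twin is not piped. This gives a reduct by Lemmas~\ref{lem:unfold} and~\ref{lem:pole}(a).

\begin{lemma}\label{lem:prune}
Suppose also that $Q$ contains at most two heavy vertices, and let $I'$ be obtained by pruning at $u$. Then $F(I')$ is a forest. At most one of the pipes replacing $\{u,v\}$ is heavy. If one is, then $u$ is heavy and $Q$ contains a second heavy vertex.
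\end{lemma}

\begin{proof}
At most one node $q$ has a heavy twin. If $u$ is heavy, this holds because the twins are distinct vertices of $Q\setminus\{u\}$. If $u$ is not heavy, then $T$ has at most five leaves, and so has at most one node of degree at least $4$. If the pipe of $q$ survives and is heavy, then both $u$ and $w(q)$ are heavy, since their degrees are at least $\deg q$. This proves the claims about heavy pipes.

Now let $q$ be a large node whose twin $w=w(q)$ is piped but not heavy, so that $4\le\deg q\le\deg w\le5$. Let $Z$ be a component of the new graph minus $\{q,w\}$. At most one edge joins $Z$ to the pole $q$. At least three of the internally disjoint paths from $q$ to $w$ avoid $Z$, so at most two edges join $Z$ to $w$. Thus at most three edges leave $Z$, and $\{q,w\}$ is a class of $I'$.

Partition the vertices of $I'$ into these pairs $\{q,w(q)\}$ and what remains of the old classes, with $u$ and $v$ replaced by their trees. The large pipes form a graph on this partition, which arises from $F(I)$ as follows. The edge $QQ'$ is kept if some $q$ has a heavy twin, and is deleted otherwise. For each pair $\{q,w(q)\}$, the edge given by the pipe of $w(q)$ is detached from $Q$ and attached to the new node $\{q,w(q)\}$, which in turn is joined to $Q'$. This moves some subtrees from $Q$ to $Q'$, so the result is a forest.
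\qed\end{proof}

We now show that every tame synchronized graph with a solution has a realization. Let $I$ be a minimal counterexample. As before, it has a large pipe by Lemma~\ref{lem:base}. Let $\{u,v\}$ be a pipe of maximum degree, and let $Q,Q'$ be the classes of $u,v$. It suffices to find a smaller tame reduct.

\smallskip\noindent
{\bf Case 1: One end of the pipe, say $u$, is not a cut vertex.}
If $T$ is not a star, prune at $u$. The reduct is smaller. It is tame by Lemma~\ref{lem:prune}, because neither $Q$ nor $Q'$ gains heavy vertices. If $T$ is a star, then $u$ is a pole whose twin $w$ lies in $Q$, so $w\ne v$. By maximality, part (a) or (b) of Lemma~\ref{lem:pole} applies. The first deletes an edge of $F(I)$, and the second replaces a path of length two by an edge between its ends. Neither creates heavy vertices, so the reduct is tame.

\smallskip\noindent
{\bf Case 2: Both $u$ and $v$ are cut vertices.}
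Join the pipe. Let $Q_i$ consist of $u_i$ and those vertices of $Q$ that lie in the component reached by $X_i$ after deleting $u$. Define $Q_j'$ in the same way for $v_j$. The sets $Q_i$, the sets $Q_j'$, the set $V(K)$ and the other old classes partition the new graph into unions of classes. On this partition, all new pipes together form a star with center $V(K)$. Contracting the star gives the forest $F(I)/QQ'$. So the large pipes still form a forest. Each $Q_i$ and each $Q_j'$ contains at most two heavy vertices, but $K$ may contain many.

None of the $u_i$ and $v_j$ is a cut vertex. Prune at those that are large, one after the other. Each step only stretches the vertex in question and its partner in $K$, and deletes pipes between the resulting vertices. So Lemma~\ref{lem:prune} applies at every step, and the number of heavy vertices in the sets $Q_i$ and $Q_j'$ does not increase. Pruning at $u_i$ leaves at most one heavy vertex in place of $u_i'$. It leaves one only if $u$ is heavy and $Q_i$ contains the other heavy vertex of $Q$, which happens for at most one $i$. The same holds for the $v_j$. In the end, at most two heavy vertices descend from $K$, so the reduct is tame. It is smaller, since all new pipes have degree less than $\deg u$.

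\smallskip
Both cases contradict the choice of $I$. By Lemma~\ref{lem:translate}, the proof is complete.\qed

\begin{remark}
In the hypothesis of Theorem~\ref{thm:six} one may disregard every circle $c$ such that the vertices inside $c$, and the vertices inside each circle nested in $c$, induce connected subgraphs. Indeed, treat these circles from the inside out, and prune at the inner virtual vertex if it is large. At that moment it is not a cut vertex, and it is the only large vertex of its local graph. So no large pipe survives, and what remains at the end is tame. Thus the theorem for connected clusters~\cite{FKMP15} is covered as well.
\end{remark}

\section{Algorithm}\label{sec:alg}

Theorem~\ref{thm:main} leads to the following test for clustered planarity and atomic embeddability. Let $W=\emptyset$, and let $N$ be the size of $I(G)$. Fix genuine rotations $\rho_x$ at the vertices of $I(G)$, reverse to each other on every pipe. Introduce an unknown $\alpha_x(e,f)=\alpha_x(f,e)\in\Z$ for each pair of distinct edges at each vertex $x$, using the same unknowns at both ends of a pipe. For all $C,D$ in a basis of the cycle space, require
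\[
\sum_x\ \sum_{e\in C_x,\ f\in D_x,\ e\ne f}\alpha_x(e,f)=|C\cap D|+\sum_x\rho_x(C_x,D_x).
\]
The solutions of $I(G)$ are exactly the forms $\beta_x=\rho_x+\alpha_x$ obtained from this system. If the system is unsolvable, reject. Under the hypothesis of Theorem~\ref{thm:six}, accept otherwise.

In general, compute the general solution. This expresses
\[
\beta_u(a,b,b')=\rho_u(a,b,b')+\alpha_u(a,b)+\alpha_u(b,b')+\alpha_u(a,b')
\]
as an affine function of the free parameters. For each virtual vertex $u$ and each $a\in E_u$, take the complete digraph on $E_u\setminus\{a\}$, and label the arc $(b,b')$ with this function. Carousels are exactly the directed cycles whose arcs all have the same label; by~\eqref{eq:skew} no such cycle has length two. Accept if and only if there is none.

There are $O(N^2)$ equations and unknowns, and $O(N^3)$ labels, so the test takes time $O(N^6)$ with plain Gaussian elimination. It is much slower than the algorithm of~\cite{BFR23}, but it uses no graph decompositions. These appear only in the proof of correctness.

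\section{Open Questions}

A carousel is defined through the set of all independently even drawings, and is not a forbidden subgraph. Can the clustered graphs with a carousel be described directly in terms of their substructures? By Proposition~\ref{prop:sharp}, such a description has to involve an infinite family.

Clustered planarity reduces to simultaneous planarity of two graphs~\cite{S13}, so the plain Hanani-Tutte statement fails for that problem as well~\cite{GMS14}. Does an analogue of Theorem~\ref{thm:carousel} hold there? Our reductions control rotations but not the relative positions of components, so they do not settle the case of a disconnected common graph.

\appendix

\section{Additional Material for Section~\ref{sec:plane}}

\begin{proof}[of Lemma~\ref{lem:parities}]
Consider a drawing with rotations $\rho$ and crossing parities $\kappa$. Remove a small disc around each vertex. Replace each edge $e$ by two nearby copies $e'$ and $e''$, with $e''$ immediately before $e'$ in the clockwise order at both ends. The copies have to change sides, so they cross oddly. Draw $C$ with the copies $e'$ and $D$ with the copies $e''$. In each disc, pair up the ends of $C$ by chords, and do the same for $D$. In the disc of $v$, the chords of $C$ cross those of $D$ with parity $\rho_v(C_v,D_v)$. Outside the discs, $C$ and $D$ cross with parity $\kappa(C,D)+|C\cap D|$. Two unions of closed curves on the sphere cross evenly, so the condition is necessary.

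Conversely, suppose that $\kappa$ satisfies the condition. Take any drawing with rotations $\rho$, and let $\kappa_0$ be its crossing parities. By necessity, the alternating form $\kappa+\kappa_0$ vanishes on the cycle space. Extend a basis of the cycle space to a basis of the space of all edge sets, and expand $\kappa+\kappa_0$ in the dual basis. This writes it as a sum of forms
\[
(\lambda\wedge\mu)(C,D)=\lambda(C)\mu(D)+\lambda(D)\mu(C)
\]
in which $\lambda$ vanishes on the cycle space. Such a $\lambda$ is a sum of functionals $\delta_v(C)=|C_v|$. So $\kappa+\kappa_0$ is a sum of forms $\delta_v\wedge e^*$, where $e^*(C)=|C\cap\{e\}|$. Adding $\delta_v\wedge e^*$ changes the crossing parity of $e$ with every other edge at $v$, and changes nothing else. This is achieved by pulling a piece of $e$ over $v$ or, if $v$ is an endpoint of $e$, by winding the end of $e$ once around $v$. Neither move changes a rotation. Self-crossings can be removed locally without affecting the parities.
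\qed\end{proof}

\section{Additional Material for Section~\ref{sec:sync}}

\begin{proof}[of Lemma~\ref{lem:translate}]
Take an admissible drawing. For each region $R$, cap its holes with discs and extend the edges to the centers of the discs. This draws the local graph on a sphere. Let $\rho$ denote the rotations and $\kappa_R$ the crossing parities. The two virtual vertices of a circle have reverse rotations, and one of them, $u$, follows the orientation of the circle. For distinct edges $e,f$ at a vertex $x$ of $I(G)$, let $\alpha_x(e,f)=\cro_c(e,f)$ if $x$ is a virtual vertex of $c$. Otherwise let $\alpha_x(e,f)$ be the total crossing parity of $e$ and $f$. We claim that
\begin{equation}\label{eq:local}
\kappa_R(e,f)=\sum_x\alpha_x(e,f),
\end{equation}
where $x$ ranges over the common endpoints of $e$ and $f$ in the local graph of $R$.

Let the routes of $e$ and $f$ intersect in the path $R_1,\dots,R_m$, with the circle $c_i$ between $R_i$ and $R_{i+1}$. A common endpoint of $e$ and $f$ in $G$, if there is one, lies in an end region of this path, say in $R_m$. Let $s_i=\sum_{j\le i}\kappa_{R_j}(e,f)$, with $s_0=0$. Then $\cro_{c_i}(e,f)=s_i$ for $1\le i<m$. Also, $s_m$ is the total crossing parity, which is zero if $e$ and $f$ are independent. So for $R=R_i$ the right side of~\eqref{eq:local} is $s_{i-1}+s_i=\kappa_{R_i}(e,f)$, as claimed.

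By~\eqref{eq:local} and Lemma~\ref{lem:parities}, the forms $\beta_x=\rho_x+\alpha_x$ are a $\Z$-embedding. The form $\alpha_x$ is symmetric, agrees at the two ends of a pipe, and is zero on $W$. So $\beta$ is a solution. Expanding $\beta_u(e,f,g)$ gives $\sigma_c(e,f,g)$.

Conversely, let $\beta$ be a solution. Choose genuine rotations $\rho$ that respect the pipes and pins. Extend each $\beta_x+\rho_x$ to an alternating form $\alpha_x$ on all subsets of $E_x$, using the same form at both ends of a pipe and the zero form on $W$. Lemma~\ref{lem:parities} gives drawings of the local graphs with rotations $\rho$ and with the crossing parities~\eqref{eq:local}. Remove small discs around the virtual vertices and glue along the pipes, which is possible because their ends have reverse rotations. This gives a clustered drawing on $\Sigma$. Summing~\eqref{eq:local} along the path $R_1,\dots,R_m$ shows that the drawing is admissible and that $\cro_c(e,f)=\alpha_x(e,f)$ for the virtual vertices $x$ of $c$. So it determines $\beta$.

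Finally, a realization gives plane embeddings of the local graphs, and the same gluing gives an admissible embedding.
\qed\end{proof}

\section{Additional Material for Section~\ref{sec:pipes}}

\begin{proof}[of Lemma~\ref{lem:tree}]
Consider the tree whose nodes are the vertices and the blocks of $L$, with each block adjacent to its vertices. Let $T_0$ be its smallest subtree containing $X$. The leaves of $T_0$ are the elements of $X$.

Let $B$ be a block with neighbors $w_1,\dots,w_m$ in $T_0$, where $m\ge4$. Then $B$ is $2$-connected. Each $w_i$ is joined to $X$ by a path that meets $B$ only in $w_i$. So in a plane embedding of the original graph, all the $w_i$ lie on the boundary of the face of $B$ that contains $u$. This boundary is a cycle, and we number the $w_i$ in their order along it. Replace the node $B$ by a path $t_2\dots t_{m-1}$, where $t_i$ is adjacent to $w_i$, and in addition $t_2$ is adjacent to $w_1$ and $t_{m-1}$ to $w_m$. Do this for all such blocks, and then suppress the nodes of degree $2$. Let $T$ be the result.

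It suffices to check (a) before the suppression. For an edge that comes from a vertex $w$ of a block $B$, take the component of $L-E(B)$ containing $w$, and the rest of $L$. The latter is connected, since $B-w$ is connected. For an edge $t_it_{i+1}$, take two disjoint paths of the boundary cycle, one through $w_1,\dots,w_i$ and one through $w_{i+1},\dots,w_m$. Add to each the components of $L-E(B)$ at its vertices.

For (b), every node $q$ of $T$ of degree at least $4$ is a vertex of $L$, and we let $w(q)$ be this vertex. The components of $L-w(q)$ that meet $X$ correspond to the branches of $T$ at $q$.
\qed\end{proof}

\section{Additional Material for Section~\ref{sec:strong}}

The passage from levels to circles uses pendant edges, as in~\cite[Section 4.2]{FPSS12}.

\begin{proof}[of Corollary~\ref{cor:radial}]
We may assume that the graph is simple and that no crossing lies on a level. Enclose each level in a thin annulus without crossings. Attach two short crossing-free pendant edges to each vertex, one through each boundary circle of its annulus. This gives an independently even clustered drawing with nested circles, so Theorem~\ref{thm:six} gives a clustered embedding.

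In each annulus, the embedding consists of disjoint stars and arcs, each of which meets both boundary circles. Choose in each star a path between the two boundary circles. After a homeomorphism of the annulus, these paths and the arcs are radial, and the centers of the stars lie on the level. Every other edge of a star runs from its center to the boundary within an adjacent strip, and can be made radial as well. This preserves the cyclic orders on both boundary circles. Now delete the pendant edges. Between two consecutive annuli there remain only disjoint arcs from one annulus to the other. Their ends have the same cyclic order on both sides, so they can be redrawn radially.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:sharp}]
By Lemma~\ref{lem:translate} we can work in $I(G_p)$. The local graph of the outer region is a triangle $u_0u_1u_2$ in which each side is a bundle of $p$ parallel edges. For $i\in\mathbb{Z}_p$, let $x_i$ and $y_i$ be the edges at $u_k$ that leave and enter $z_{3i+k}$. The edge $x_i$ at $u_k$ is $y_i$ at $u_{k+1}$ for $k=0,1$, and $x_i$ at $u_2$ is $y_{i+1}$ at $u_0$. The local graph inside $c_k$ consists of the $p$ digons $\{x_i,y_i\}$ at one virtual vertex.

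In a realization, the $x$-edges and the $y$-edges form two intervals at $u_k$, by Observation~\ref{obs:paths}(a). The digons force these intervals to have reverse linear orders. Each bundle also has reverse linear orders at its two ends, by Observation~\ref{obs:paths}(b) applied to the bundle and a path through the third vertex. Going around the triangle gives a linear order of $\mathbb{Z}_p$ that is invariant under $i\mapsto i+1$, which is impossible.

Now let $\tau\colon\mathbb{Z}_p\setminus\{0\}\to\Z$ be any function with $\tau(-m)=1+\tau(m)$; it has $(p-1)/2$ free values. At each $u_k$ let $\beta(A,B)=\sum_{a\in A,\,b\in B,\,a\ne b}s(a,b)$, where
\[
s(x_i,x_j)=\tau(j-i),\quad s(y_i,y_j)=\tau(i-j),\quad s(x_i,y_j)=1,\quad s(y_i,x_j)=0.
\]
Since $s(a,b)+s(b,a)=1$, this is a $\Z$-rotation. Give the partner of $u_k$ the reverse form. Distinct digons are orthogonal, so~\eqref{eq:planar} holds inside the circles. In the outer region, $C$ meets all three bundles with the same parity $\varepsilon$, and $D$ with the same parity $\eta$. Pairs of distinct edges in one bundle contribute $3\varepsilon\eta+|C\cap D|$ to the left side of~\eqref{eq:planar}, and pairs in different bundles contribute $3\varepsilon\eta$. So every $\tau$ gives a solution.

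Let $p\ge5$ be prime, and let $(a;b_1,\dots,b_r)$ be a carousel. By the symmetries of $G_p$ we may assume that it is at some $u_k$ and that $a=x_0$. Label each arc $b\to b'$ by $\beta(x_0,b,b')=s(x_0,b)+s(b,b')+s(b',x_0)$, regarded as a function of $\tau$. The $b_i$ form a directed cycle with a single label. The labels are
\begin{align*}
y_i\to y_j&:\ \tau(j-i), & x_i\to y_j&:\ \tau(-i),\\
y_j\to x_i&:\ \tau(i), & x_i\to x_j&:\ \tau(i)+\tau(j-i)+\tau(-j).
\end{align*}
In the last case, the three arguments are nonzero and sum to zero, so no two are opposite. Suppose that they are distinct, and let $S$ be the set they form. The label determines $S$: changing one or two signs destroys the zero sum, and changing all three adds $1$ to the label. All arcs with this label go from $\{x_d:d\in S\}$ to the disjoint set $\{x_{-d}:d\in S\}$, so they contain no cycle.

Otherwise the three arguments are $h,h,-2h$ in some order, and the label is $\tau(-2h)$. Every remaining label has this form for a unique $h\ne0$. The arcs with label $\tau(-2h)$ are
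\[
x_h\to x_{2h}\to y_j\to x_{-2h}\to x_{-h},\qquad x_h\to x_{-h},\qquad y_j\to y_{j-2h}\qquad(j\in\mathbb{Z}_p).
\]
Since $p\ge5$, the elements $\pm h,\pm2h$ are distinct. So the only directed cycle is the one through all the $y_j$, and $r=p$.
\qed\end{proof}

\end{document}
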